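\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Vector bundles on Hopf and Enoki surfaces]
{Algebraicity of vector bundles on Hopf and Enoki surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every holomorphic vector bundle on a primary Hopf surface, filtrable or not, is algebraic on the complement of an elliptic curve. The bundles that are flat on this curve are equivalent to filtered algebraic bundles on a ruled surface, and the same holds on Enoki surfaces with their cycle of rational curves. As a consequence, the general symplectic leaves of the moduli spaces of stable bundles on diagonal Hopf surfaces are quasi-projective. We describe these leaves explicitly in rank two.
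\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with holomorphic vector bundles, of arbitrary rank, on primary Hopf surfaces and on Enoki surfaces. These are compact non-K\"ahler surfaces, and most of them have only finitely many curves and no non-constant meromorphic functions. The main difficulty in studying bundles on such surfaces is that they need not be \emph{filtrable}, that is, built from sheaves of rank one by successive extensions.

On elliptic Hopf surfaces, this difficulty is overcome by spectral curves \cite{BH,Mo1,BrMo}; see \cite{BG} for recent results in higher rank. The non-elliptic case was taken up by Moraru \cite{Mo2}. She determined which filtrable rank-2 bundles are stable, and showed that the general bundle is non-filtrable and is out of reach of the standard constructions. This left open how to construct and classify such bundles, and how to describe the symplectic leaves of their Poisson moduli spaces, which she did in the elliptic case. On Enoki surfaces, certain moduli spaces of rank-2 bundles with $c_2=0$ have been described \cite{Te,Sc}.

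We show that these are problems of projective geometry. Each of our surfaces $X$ contains a curve $D$ whose complement has a second compactification, a ruled surface $S$ over an elliptic curve \cite{E}:
\[ X\setminus D = S\setminus T,\]
where $T$ is a section. The identification is transcendental, so there is no a priori way of carrying a bundle from one surface to the other. Our main result, Theorem \ref{main}, is nevertheless an equivalence between the bundles on $X$ that are flat on $D$ and the algebraic bundles on $S$ with a certain weighted filtration along $T$. It preserves Chern numbers and turns stability for a Gauduchon metric into parabolic stability. On a Hopf surface, flatness on $D$ can always be achieved by elementary modifications, so that all bundles are obtained from algebraic ones. For moduli spaces, we deduce that the stable bundles whose restriction to $D$ is flat with given eigenvalues form a quasi-projective variety (Theorem \ref{quasi-projective}). In particular, on a diagonal Hopf surface, a dense open subset of each moduli space is a union of quasi-projective symplectic leaves.

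The closest precedent known to us is the Hopf transform of Abasheva and D\'eev \cite{AD}, which replaces one elliptic curve in a surface by another and produces open surfaces with many algebraic structures. It concerns surfaces rather than bundles, and relies on Arnold's linearisation theorem \cite{Ar}, hence on a Diophantine condition. For elliptic surfaces, bundles have been transported through logarithmic transformations by Zube and by Katzarkov and Lee (see \cite{KL}). We need neither a fibration nor an arithmetic hypothesis. On the covering space, $D$ and $T$ come from the two invariant curves through a saddle point of the deck transformation. Instead of linearising a bundle, we only extend it across the saddle, and no small divisors occur. The tool is a twisted form of Birkhoff's factorisation, proved in the manner of the stable manifold theorem. Recording growth rates as parabolic weights is an idea taken from Simpson's work on curves \cite{Si}.

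In section two, we describe the surfaces and recall some facts about bundles on elliptic curves. The equivalence is established in section three. The last section treats stability, moduli spaces and symplectic leaves, and ends with an explicit construction of the general rank-2 bundle on a diagonal Hopf surface. On Enoki surfaces, we do not treat the bundles that fail to be flat on $D$.

\section{Preliminaries}

Fix an integer $n\geq 0$, numbers $p,q\in\C^*$ with $|q|<1$, and a polynomial $P$ with $P(0)=0$. If $n=0$, assume also that $|p|<1$. Set
\[ \gamma(z,w)=(p\,w^nz+P(w),\,qw).\]
The quotient $S=(\PP^1\times\C^*)/\gamma$ is a ruled surface $\pi:S\to\C^*/q^{\ZZ}$, and is therefore projective. The section $T=\{z=\infty\}$ satisfies $T^2=n$. We put $Z=S\setminus T$.

\subsection{Hopf and Enoki surfaces}
The surface $Z$ has a non-K\"ahler compactification $X=\tilde X/\gamma$. We denote by $D$ the image of $\{w=0\}\subset\tilde X$, so that $Z=X\setminus D$.

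If $n=0$, then $\tilde X=\C^2\setminus\{0\}$, the surface $X$ is a primary Hopf surface, and $D=\C^*/p^{\ZZ}$. Every primary Hopf surface is of this form \cite{K}. The diagonal ones correspond to $P=0$; they contain a second elliptic curve $D'=\{z=0\}$.

If $n>0$, then $X$ is an Enoki surface, a minimal surface of class VII with $b_2=n$ \cite{E}. We include the parabolic Inoue surfaces, given by $P=0$. Here $\tilde X$ is the union of $\C\times\C^*$ and an infinite chain of rational curves $C_j$, $j\in\ZZ$, which is the divisor of $w$. We have $\gamma(C_j)=C_{j-n}$, so $D$ is a cycle of $n$ rational curves. The holomorphic map $(z,w):\tilde X\to\PP^1\times\C$ sends $C_0$ isomorphically onto $\{w=0\}$, and contracts $C_j$ to $(\infty,0)$ for $j>0$ and to $(0,0)$ for $j<0$. Over a neighbourhood of $(\infty,0)$, one obtains $\tilde X$ by blowing up, infinitely often, the point of $\{z=\infty\}$ above $w=0$, and then deleting $\{z=\infty\}$. Thus $(1/(zw^j),zw^{j+1})$ are coordinates at $C_j\cap C_{j+1}$ for $j\geq0$.

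\subsection{Notation}
The following conventions are in force throughout.
\begin{itemize}
\item $x=1/z$, and $f$ is the class of a fibre of $\pi$.
\item $p_0=p$ if $n=0$, and $p_0=0$ if $n>0$.
\item For $A\in\GL_r(\C)$, the flat bundle defined by $(Q,v)\mapsto(\gamma Q,Av)$ is denoted $L_A$, on $X$ and on $S$ as well as on their curves. Since $\OO_X(D)=L_q$, the curve $D$ is homologous to zero.
\item If $n=0$, then $\mathcal A=\{c|p|<|\alpha|\leq c\}$ for some chosen $c>0$. If $n>0$, then $\mathcal A=\C^*$. In either case,
\begin{equation}\label{gap}
|p_0\,\alpha/\beta|<1\quad\text{for all }\alpha,\beta\in\mathcal A.
\end{equation}
\item A \emph{box} is a small bidisc $\mathbb B=\{|x|<\eta,\ |w|<\rho\}$, with $\eta\leq 1$. Its preimage in $\tilde X$ is $\Omega_X$. We also put $\Omega_S=\mathbb B\setminus\{w=0\}$ and $\Omega=\mathbb B\setminus\{xw=0\}$.
\end{itemize}

The map $\gamma^{-1}$ is holomorphic on a box, where it reads
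\[ \gamma^{-1}(x,w)=\left(\frac{p\,(w/q)^n\,x}{1-xP(w/q)},\ \frac wq\right).\]
Given $\lambda$ with $|p_0|<\lambda<1$, we therefore have on $\mathbb B$, once $\rho$ is small,
\begin{equation}\label{contraction}
|x\circ\gamma^{-1}|\leq\lambda|x|,\qquad |z\circ\gamma|\leq\lambda|z|.
\end{equation}
It follows that an orbit of $\gamma$ meets $\Omega_X$, or $\Omega_S$, in a string of consecutive iterates. Moreover, the forward orbit of a point of $\Omega_X$ stays in $\Omega_X$ until it reaches the compact set
\[ R_{\eta,\rho}=\{Q\in\tilde X\ :\ |z(Q)|\geq1/\eta,\ |z(\gamma Q)|\leq1/\eta,\ |w(Q)|\leq\rho\}.\]

\subsection{Bundles on the curve $D$}\label{on D}
We say that a vector bundle $E$ on $X$ has \emph{no jump} if $E|_D\cong L_A$ for some matrix $A$. For $n=0$, this means that $E|_D$ is semistable \cite{At}. For $n>0$, it means that $E$ is trivial on the normalisation of each component of $D$. We can and do choose $A$ with eigenvalues in $\mathcal A$.

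A morphism $L_A\to L_{A'}$ on $D$ between two such bundles is given by a constant matrix. This follows from its Laurent expansion and \eqref{gap} if $n=0$, and from the compactness of the $C_j$ if $n>0$. In particular, $A$ is unique up to conjugation. Its eigenvalues are the \emph{exponents} of $E$.

\subsection{Bundles on the curve $T$}
A bundle on $T=\C^*/q^{\ZZ}$ is \emph{pure of radius $t$} if it is of the form $L_A$, where all the eigenvalues of $A$ have modulus $t$. Equivalently, it is an iterated extension of line bundles $L_\alpha$ with $|\alpha|=t$. Given $t$, the matrix $A$ is unique up to conjugation. A \emph{radial filtration} of a bundle $W$ on $T$ consists of subbundles and real numbers
\[ 0=W_0\subset W_1\subset\dots\subset W_l=W,\qquad 0<t_1<\dots<t_l,\]
such that $W_j/W_{j-1}\cong L_{A_j}$ is pure of radius $t_j$. Its \emph{exponents} are the eigenvalues of the $A_j$. We write $W_{\leq t}$ for the largest $W_j$ with $t_j\leq t$; a morphism is \emph{filtered} if it sends $W_{\leq t}$ to $W'_{\leq t}$ for every $t$.

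Let $B(w)$ be a matrix that is holomorphic and invertible near $w=0$. It defines a bundle $W_B$ on $T$ whose pullback has, over a punctured disc, a frame $e$ with $\gamma\cdot e(w/q)=e(w)B(w)$. The next lemma is a reformulation of the classical theory of Fuchsian $q$-difference equations (see \cite{Sa}).

\begin{lemma}\label{Fuchs}
The bundle $W_B$ has a natural radial filtration, with $\bigoplus A_j$ conjugate to $B(0)$, and every radially filtered bundle arises in this way. A morphism $W_B\to W_{B'}$ is filtered if and only if its matrix is holomorphic at $w=0$.
\end{lemma}
\begin{proof}
Call a polynomial matrix \emph{normal} if it is block upper triangular, with constant diagonal blocks $A_1,\dots,A_l$ as above, and with the other blocks vanishing at $0$. A change of frame $G$ replaces $B$ by $G(w)^{-1}B(w)G(w/q)$. Its effect on the coefficient of $w^b$ in the block $(i,j)$ is governed by the operator
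\[ \Theta_b(M)=q^{-b}A_iM-MA_j,\]
which is invertible unless $t_i=|q|^bt_j$. The inverses are bounded uniformly in $b$.

Given $B$, decompose $B(0)=\bigoplus A_j$ according to the moduli of its eigenvalues. For $b\geq1$, the operator $\Theta_b$ can only be singular if $i<j$, and only for finitely many $b$. Successive changes of frame $I+Mw^b$ thus bring $B$ to the form $N+O(w^m)$, with $N$ a fixed normal matrix and $m$ as large as we wish. For large $m$, the products
\[ \bigl(B(q^kw)\cdots B(qw)\bigr)^{-1}N(q^kw)\cdots N(qw)\]
converge near $0$ to a change of frame taking $B$ to $N$. The blocks of $N$ define a radial filtration. The subbundle $W_{\leq t}$ consists of the vectors $e(w)v$ with
$\limsup_k\|B(q^kw)\cdots B(qw)v\|^{1/k}\leq t$.
Hence the filtration is independent of choices, and is preserved by morphisms that are holomorphic at $0$.

Conversely, pull a radially filtered bundle back to $\C^*$ and split the filtration there. This gives a block upper triangular matrix, holomorphic on $\C^*$, with diagonal blocks $A_j$. Proceeding by increasing $j-i$, we use the $\Theta_b^{-1}$ to remove all the Laurent coefficients of the block $(i,j)$, except the one with $t_i=|q|^bt_j$, for which $b\geq1$. The result is normal.

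Finally, let $B$ and $B'$ be normal and let $\Phi$ be the matrix of a filtered morphism, so that $\Phi(w)B(w)=B'(w)\Phi(w/q)$. Index the blocks by the radii occurring in either bundle; then $\Phi$ is block upper triangular. By induction on $j-i\geq0$, the matrix $A'_i\Phi_{ij}(w/q)-\Phi_{ij}(w)A_j$ is holomorphic at $0$. Since $t_i\neq|q|^bt_j$ for $b<0$, so is $\Phi_{ij}$.
\end{proof}

By a \emph{filtered bundle} on $S$ we mean a vector bundle $V$ together with a radial filtration of $V|_T$ whose exponents lie in $\mathcal A$. By GAGA, these are algebraic objects.

\subsection{Degree and stability}
We fix a Gauduchon metric on $X$, and refer to \cite{LT} for the associated degree, slope stability and moduli spaces of stable bundles. The map $a\mapsto\deg L_a$ is a continuous homomorphism $\C^*\to\mathbb R$, and $\deg L_q=\deg\OO_X(D)>0$. After rescaling the metric, we may therefore assume that $\deg L_a=-\ln|a|$.

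\section{Holomorphic vector bundles on Hopf and Enoki surfaces}

\subsection{A twisted Birkhoff factorisation}
Let $\mathcal W$ be the Banach algebra of series $\sum_{i\in\ZZ,\,j\geq0}M_{ij}u^iv^j$ with $\sum\|M_{ij}\|<\infty$, the coefficients being scalars or $r\times r$ matrices according to context. Let $\mathcal W_+$ be the subspace of series supported in $i,j\geq1$, and $\mathcal W_-$ the subalgebra of those supported in $i\leq0$. For $|v|<1$, their elements are holomorphic on $|u|<1$ and on $1<|u|\leq\infty$, respectively.

\begin{lemma}\label{Birkhoff}
Let $|a|,|b|<1$, and let $A_0\in\GL_r(\C)$ be such that no ratio of two of its eigenvalues equals $a^ib^j$ with $i,j\geq1$. Let $A$ and $\varphi=(\varphi_1,\varphi_2)$ be sufficiently close in $\mathcal W$ to $A_0$ and $(au,bv)$, with $\varphi_2(u,0)=0$ and $A(u,0)\in\mathcal W_-$. Then
\begin{equation}\label{factorisation}
AH=(H\circ\varphi)\,B,
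\end{equation}
where $H\in I+\mathcal W_+$, $\|H-I\|<1$, the matrix $B$ is invertible in $\mathcal W_-$, and $B(u,0)=A(u,0)$. Both $H$ and $B$ depend holomorphically on $(A,\varphi)$. If $A$ and $\varphi$ are holomorphic near $\{|u|=1,|v|\leq1\}$, then $H$ and $B$ extend holomorphically across $|u|=1$.
\end{lemma}
\begin{proof}
For $h=\sum M_{ij}u^iv^j\in\mathcal W_+$, the series $h\circ\varphi=\sum M_{ij}\varphi_1^i\varphi_2^j$ converges in $\mathcal W$, and is holomorphic in $(h,\varphi)$, as long as $\|\varphi_1\|,\|\varphi_2\|<1$. Let $\Pi$ be the projection onto $\mathcal W_+$ and consider the equation
\[ \Pi(B)=0,\qquad B:=(I+h\circ\varphi)^{-1}A\,(I+h).\]
It holds for $h=0$, $A=A_0$, $\varphi=(au,bv)$. At this point, its derivative in $h$ is
\[ M_{ij}\longmapsto A_0M_{ij}-a^ib^jM_{ij}A_0,\qquad i,j\geq1.\]
Each of these operators is invertible, and they tend to $M\mapsto A_0M$ as $i+j\to\infty$, so their inverses are uniformly bounded. The implicit function theorem provides a small solution $h$, holomorphic in $(A,\varphi)$. Put $H=I+h$. Since $h$ and $h\circ\varphi$ vanish for $v=0$, we have $B(u,0)=A(u,0)$, and so $B\in\mathcal W_-$. It is invertible there because it is close to $A_0$.

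For the last assertion, $A^{-1}(H\circ\varphi)B$ is holomorphic just outside the circle and has the same continuous boundary values as $H$, so it continues $H$. Likewise, $(H\circ\varphi)^{-1}AH$ continues $B$.
\end{proof}

\subsection{Adapted frames}
Let $G$ be a vector bundle on $Z$. A frame $e$ of its pullback to $\Omega$ is \emph{adapted} if there is a holomorphic map $B:\mathbb B\to\GL_r(\C)$, defined on the whole box, such that
\begin{equation}\label{adapted}
\gamma\cdot e(\gamma^{-1}Q)=e(Q)B(Q)
\end{equation}
whenever $Q$ and $\gamma^{-1}Q$ lie in $\Omega$. The eigenvalues of $B(0,0)$ are the \emph{exponents} of $e$. We allow ourselves to shrink the box.

Since orbits meet $\Omega_X$ in strings of consecutive iterates, the identifications $(\gamma^{-1}Q,v)\sim(Q,B(Q)v)$ define a bundle on the image of $\Omega_X$ in $X$, which is a neighbourhood of $D$. The frame $e$ identifies it with $G$ away from $D$. We thus obtain an extension $E(G,e)$ of $G$ to $X$, characterised by the fact that $e$ extends to a frame over $\Omega_X$. In the same way, $\Omega_S$ gives an extension $V(G,e)$ of $G$ to $S$. Its restriction to $T$ is $W_{B(0,\cdot)}$, which is radially filtered by Lemma \ref{Fuchs}.

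The bundle $E(G,e)$ has no jump. Indeed, if $n>0$, then $e$ trivialises it on the curves $C_j$, $j>0$. If $n=0$, then Lemma \ref{Fuchs}, applied to $\gamma^{-1}$ on the $x$-axis, shows that its restriction to $D$ is an iterated extension of line bundles of degree zero.

\begin{example}\label{line bundles}
The standard frame of $L_a$ is adapted, with exponent $a$; it gives $L_a$ on $X$ and on $S$. If $n=0$, the frame $z$ of $\OO_Z$ is adapted, with exponent $1/p$; it gives $\OO_X$ and $\OO_S(T)$.
\end{example}

\subsection{The equivalence}
All bundles without jump, and all filtered bundles, turn out to come from adapted frames.

\begin{theorem}\label{main}
Let $X$ be a primary Hopf surface or an Enoki surface. There is an equivalence $E\leftrightarrow V$ between the category of holomorphic vector bundles on $X$ with no jump on $D$ and the category of filtered algebraic bundles on $S$, such that:

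(i) there is a natural isomorphism $E|_Z\cong V|_Z$;

(ii) if the graded pieces of $V|_T$ are the $L_{A_j}$, then $E|_D\cong\bigoplus L_{A_j}$, so that $E$ and $V$ have the same exponents;

(iii) $c_1(E)^2=c_1(V)^2$ and $c_2(E)=c_2(V)$.
\end{theorem}
\begin{proof}
Consider the category of pairs $(G,e)$, where $e$ is adapted with exponents in $\mathcal A$. Its morphisms are the morphisms of bundles on $Z$ whose matrix extends holomorphically to a box. We prove that $(G,e)\mapsto E(G,e)$ and $(G,e)\mapsto V(G,e)$ are equivalences.

\emph{Step 1: a bundle $E$ without jump has an adapted frame.}
Write $E|_D=L_{A_0}$, and let $\tilde E$ be the pullback of $E$ to $\tilde X$. We first extend the flat frame of $\tilde E|_{w=0}$ to
\[ U=\{|z|>1/4,\ |z\circ\gamma|<4,\ |w|<\rho\}\subset\tilde X.\]
The functions $(x,z\circ\gamma,w)$ map $U$ properly to a polydisc, and the map is finite except that it contracts $C_1\cup\dots\cup C_{n-1}$ to the origin when $n\geq2$. Hence $H^1(U,\tilde E)$ is a finite module over the local ring of the origin. Multiplication by $w$ is surjective on this module, because $\tilde E$ is trivial on $U\cap\{w=0\}$ and this curve has $H^1(\OO)=0$. By Nakayama's lemma, $H^1(U,\tilde E)=0$. The flat frame therefore extends to sections over $U$. After decreasing $\rho$, they form a frame $e_0$ wherever $|z|\geq1/3$ and $|z\circ\gamma|\leq3$.

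For $1/2<|z|<2$ and small $w$, define $A$ by $\gamma\cdot e_0(\gamma^{-1}Q)=e_0(Q)A(Q)$; then $A(z,0)=A_0$. In the coordinates $u=z$, $v=w/\epsilon$, the map $\gamma$ becomes
\[ \varphi(u,v)=(p\,\epsilon^nv^nu+P(\epsilon v),\,qv).\]
As $\epsilon\to0$, we have $\varphi\to(p_0u,qv)$ and $A\to A_0$ in $\mathcal W$. By \eqref{gap}, Lemma \ref{Birkhoff} applies for small $\epsilon$. It yields $H$ on $|z|\leq1$ and $B$ on $|x|\leq1$. Shrink $\rho$ again and set $e=e_0\,(H\circ\gamma)$ near $R_{1,\rho}$. Near $|z|=1$, equation \eqref{factorisation} gives
\[ \gamma\cdot e(\gamma^{-1}Q)=e_0(Q)A(Q)H(Q)=e_0(Q)H(\gamma Q)B(Q)=e(Q)B(Q).\]
As every forward orbit in $\Omega_X$ reaches $R_{1,\rho}$, the rule $e(\gamma^{-1}Q)=\gamma^{-1}\cdot e(Q)B(Q)$ extends $e$ to a frame over $\Omega_X$. This frame is adapted. Since $H=I$ for $w=0$, it restricts to the flat frame on $\{w=0\}$, and $B(x,0)=A_0$.

\emph{Step 2: a filtered bundle $V$ has an adapted frame.}
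By Lemma \ref{Fuchs}, $V|_T=W_N$ for a normal matrix $N(w)$. Fix a small $\rho$. By Cartan's Theorem B, the frame of $W_N$ extends to a frame $e_0$ of the pullback of $V$ near the annulus $\{x=0,\ \rho/3\leq|w|\leq3\rho/|q|\}$. Define $A$ near $|w|=\rho$ as in Step 1, so that $A(0,w)=N(w)$. In the coordinates $u=\rho/w$, $v=x/\eta$, the map $\varphi=\gamma^{-1}$ and the matrix $A$ tend in $\mathcal W$, as $\eta\to0$, to
\[ \bigl(qu,\ p\,(\rho/(qu))^n\,v\bigr)\quad\text{and}\quad N(\rho/u).\]
If $\rho$ is small enough, these are as close as we wish to $(qu,p_0v)$ and $N(0)$. Lemma \ref{Birkhoff} then applies to $A^{-1}$ and $\varphi$. It gives $H$ on $|w|\geq\rho$ such that
\[ B=H^{-1}A\,(H\circ\gamma^{-1})\]
is holomorphic and invertible on $|w|\leq\rho$, $|x|<\eta$, with $B(0,w)=N(w)$. The frame $e=e_0H$, defined near $\rho\leq|w|\leq\rho/|q|$, satisfies \eqref{adapted} near $|w|=\rho$. By \eqref{contraction}, the rule $e(Q)=\gamma\cdot e(\gamma^{-1}Q)B(Q)^{-1}$ extends it to an adapted frame over $\Omega_S$. It restricts to the given frame of $W_N$, and so induces the given filtration.

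\emph{Step 3: morphisms.}
The matrix $\Phi$ of a morphism $G\to G'$, in adapted frames with exponents in $\mathcal A$, satisfies
\begin{equation}\label{morphism}
\Phi(\gamma^{-1}Q)=B'(Q)^{-1}\Phi(Q)B(Q).
\end{equation}
Choose norms for which $B(0,0)^{\pm1}$ and $B'(0,0)^{\pm1}$ have operator norms close to their spectral radii. By \eqref{gap}, we can find a box and constants $\lambda$ and $\kappa\geq1$, with $\kappa\lambda<1$, for which \eqref{contraction} holds and both $\|B\|\,\|B'^{-1}\|$ and $\|B'\|\,\|B^{-1}\|$ are at most $\kappa$.

Suppose that the morphism extends to $X$, so that $\Phi$ is holomorphic on $\Omega_X$. Let $Q$ satisfy $0<|x|<\eta/2$ and $|w|<\rho/2$, and let its forward orbit reach $R_{\eta/2,\rho/2}$ after $m$ steps. Then $|x(Q)|\leq\lambda^m$, while $\|\Phi(Q)\|\leq C\kappa^m$ by \eqref{morphism}, with $C$ independent of $Q$. Writing $\kappa=\lambda^{-\nu}$, where $0\leq\nu<1$, we get $\|\Phi\|\leq C|x|^{-\nu}$. Hence $\Phi$ extends across $x=0$.

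Suppose instead that it extends to a filtered morphism on $S$. On $\Omega_S$, write $\Phi=\sum_{j\geq0}\Phi_j(w)x^j$. By Lemma \ref{Fuchs}, $\Phi_0$ is holomorphic at $0$. If $\Phi_0,\dots,\Phi_{j-1}$ are holomorphic at $0$, then \eqref{morphism} gives
\[ \Phi_j(w)=\bigl(p\,(w/q)^n\bigr)^jB'(0,w)\,\Phi_j(w/q)\,B(0,w)^{-1}+\Psi_j(w),\]
with $\Psi_j$ holomorphic at $0$. The first term has norm at most $\kappa\lambda\|\Phi_j(w/q)\|$. By iteration, $\Phi_j$ is bounded near $0$, hence holomorphic. Thus $\Phi$ extends across $w=0$.

Conversely, a matrix that is holomorphic on a box defines a morphism on $X$ and a filtered morphism on $S$. Both functors are therefore equivalences. Property (i) holds by construction, and (ii) follows from Step 1 and Lemma \ref{Fuchs}.

\emph{Step 4: Chern numbers.}
Put $A_0=B(0,0)$. On a small box, the matrices $A_0+s(B-A_0)$, $0\leq s\leq1$, are invertible. They deform $E$ near $D$, and $V$ near $T$, to $L_{A_0}$, and the two deformations agree on $Z$. Let $Z_0\subset Z$ be a large compact domain with smooth boundary. As smooth bundles, $E$ and $V$ are then both obtained by gluing $G|_{Z_0}$ to $L_{A_0}$, by the same map over $\partial Z_0$. They thus carry connections that agree on $Z_0$ and are flat outside $Z_0$. Chern--Weil theory gives (iii).
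\end{proof}

On a Hopf surface, jumps can be removed as in \cite{Mo2}, so that the theorem accounts for every bundle.

\begin{corollary}\label{all bundles}
Let $E$ be any holomorphic vector bundle on a primary Hopf surface. After at most $c_2(E)$ elementary modifications along $D$, it corresponds to a filtered bundle on $S$. In particular, $E|_Z$ is algebraic.
\end{corollary}
\begin{proof}
The bundle $E|_D$ has degree zero. If it is not semistable, it has a quotient bundle $F$ of negative degree. The kernel $\bar E$ of $E\to F$ is locally free, agrees with $E$ on $Z$, and has $c_2(\bar E)=c_2(E)+\deg F<c_2(E)$. On a non-algebraic surface, every rank-$r$ bundle satisfies $2rc_2\geq(r-1)c_1^2$ \cite{BL}. Here $c_1=0$, so the process stops after at most $c_2(E)$ steps.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} only modifies bundles near $D$ and $T$. The theorem therefore remains true if $X$ and $S$ are blown up at the same points of $Z$.
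\end{remark}

\subsection{Subsheaves and families}
For a torsion-free sheaf $F$ on $S$, put
\[ a(F)=c_1(F)\cdot T,\qquad b(F)=c_1(F)\cdot f.\]
If $V$ is a filtered bundle and $V'\subset V$ is saturated, then $V'|_T$ injects into the semistable bundle $V|_T$, so that $a(V')\leq0$. Only the subsheaves for which equality holds survive on $X$. This explains how non-filtrable bundles can come from algebraic ones.

\begin{proposition}\label{subsheaves}
Let $E$ correspond to $V$. The saturated subsheaves of $E$ are bundles without jump, and they correspond bijectively to the saturated subsheaves $V'\subset V$ with $a(V')=0$, endowed with the induced filtration.
\end{proposition}
\begin{proof}
A saturated subsheaf $E'\subset E$ is locally free, and $E'|_D\to E|_D$ is injective. Moreover, $c_1(E')\cdot D=0$. If $n=0$, it follows that $E'|_D$ is a semistable subbundle. If $n>0$, the degree of $E'$ on each normalised component is at most zero, hence zero, and $E'$ is a trivial subbundle there. So $E'$ has no jump. In the frames of Step 1, the matrix of $E'\to E$ is constant on $\{w=0\}$ (see section \ref{on D}), and hence is injective at the centre of the box. The corresponding $V'$ is therefore a subbundle of $V$ near $T$. It is saturated, with $a(V')=0$, and its filtration is the induced one by the description in terms of growth in Lemma \ref{Fuchs}.

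Conversely, let $V'$ be saturated with $a(V')=0$. Then $V'|_T$ is a subobject of $V|_T$ in the abelian category of semistable bundles of degree zero. The graded pieces of its induced filtration are subobjects of those of $V|_T$, so this filtration is radial. We obtain a morphism $E'\to E$. The saturation of its image corresponds to a saturated subsheaf of $V$ that agrees with $V'$ on $Z$, and hence equals $V'$.
\end{proof}

\begin{proposition}\label{families}
Locally over a reduced base, the equivalence and its inverse take holomorphic families with constant exponents to holomorphic families.
\end{proposition}
\begin{proof}
Let $s$ be the parameter. The restrictions to $D$ can locally be written $L_{A(s)}$, and the graded pieces on $T$ can be written $L_{A_j(s)}$, with matrices holomorphic in $s$. On a cycle of rational curves, this follows from the rigidity of the trivial bundle on $\PP^1$. On an elliptic curve, no ratio of eigenvalues is a non-zero power of the multiplier $p$ or $q$, so Laurent expansion shows that $H^1(\mathcal End\,L_A)$ is spanned by constant matrices. The matrices near $A$ thus give a complete deformation of $L_A$, as required. Their eigenvalues along our family are constant, since they are so modulo the multiplier.

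The normalisations of Lemma \ref{Fuchs} are then holomorphic in $s$. The extensions of frames in Steps 1 and 2 can be made over a Stein neighbourhood in the base, by the same arguments. The matrix $A$ in these steps becomes a holomorphic function of $s$ with values in $\mathcal W$, and Lemma \ref{Birkhoff} gives adapted frames that are holomorphic in $s$.
\end{proof}

\section{Moduli spaces}

Let $\mathcal M=\mathcal M_{r,\delta,k}$ be the moduli space of stable bundles on $X$ with rank $r\geq 2$, determinant $\delta$ and $c_2=k$. The bundles without jump form an open subset $\mathcal M^\circ$. Taking the graded bundle of $E|_D$ defines a map
\[ \chi:\mathcal M^\circ\longrightarrow{\rm Sym}^r\Pic^0(D),\]
whose fibres are obtained by fixing the exponents. We give them their reduced structure. For rank-2 bundles on a diagonal Hopf surface, $\chi$ is one of the two Casimirs of \cite{Mo2}.

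\begin{remark}\label{density}
On a primary Hopf surface, $-K_X-D$ is linearly equivalent to an effective divisor. As stable bundles are simple, Serre duality gives $H^2(\ad E)=H^2(\ad E(-D))=0$. Hence $\mathcal M$ is smooth and submerses onto the deformations of $E|_D$ with fixed determinant, so that $\mathcal M^\circ$ is dense.

On an Enoki surface, the closure of $\mathcal M^\circ$ contains every $E$ that has degree zero on each component of $D$ and no subsheaf of intermediate rank. Indeed, a non-zero map $E\to E\otimes K_X(D)$ would be injective, so $r(K_X+D)$ would be effective. This is impossible, because $K_X\cdot(K_X+D)=-n$ whereas $K_X$ has non-negative degree on every curve. The same two groups therefore vanish, and a general deformation of $E$ is trivial on each normalised component.
\end{remark}

\subsection{Stability}
We first compute degrees on the ruled surface.

\begin{lemma}\label{degree}
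There is a real number $\theta$, depending only on $X$ and its metric, such that for corresponding bundles $E$ and $V$ with exponents $\alpha_1,\dots,\alpha_r$,
\[ \deg E=\theta\,b(V)-\sum\ln|\alpha_i|.\]
If $n=0$, then $\theta=-\ln|p|>0$. If $\theta\leq0$, then $T$ is ample.
\end{lemma}
\begin{proof}
Determinants and tensor products of adapted frames are adapted, so we may assume that $r=1$ and let $\mathcal A$ vary. The pairs $(V,\alpha)$ with $V|_T\cong L_\alpha$ form a group, on which $\deg E+\ln|\alpha|$ is a homomorphism. If $b(V)=0$, then $V$ is pulled back from the base, so $V=L_\alpha$ and $E=L_\alpha$, and this homomorphism vanishes. It is therefore a multiple $\theta\,b(V)$ of $b(V)$. For $n=0$, Example \ref{line bundles} gives the value of $\theta$.

If $n>0$ and $T$ is not ample, then by Nakai's criterion there is a compact curve $Y\subset Z$. The canonical section of $\OO(Y)$ is an adapted frame with exponent $1$. Thus $\theta\,Y\cdot f=\deg\OO_X(Y)>0$, and $\theta>0$.
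\end{proof}

Fix the exponents. Let $t_1<\dots<t_l$ be their moduli, with multiplicities $r_1,\dots,r_l$, and put $u_j=-\ln t_j$. For a saturated subsheaf $V'\subset V$, let $r'_j$ be the ranks of the graded pieces of the induced filtration of $V'|_T$, and set
\[ d(V')=\theta\,b(V')+\sum u_jr'_j.\]
By Proposition \ref{subsheaves} and Lemma \ref{degree}, the bundle $E$ is stable if and only if
\begin{equation}\label{stability}
\frac{d(V')}{\rk V'}<\frac{d(V)}{r}\quad\text{for all saturated $V'\neq0,V$ with $a(V')=0$.}
\end{equation}
The remaining subsheaves are controlled by the following estimate.

\begin{lemma}\label{bound}
Fix also $\det V$ and $c_2(V)$. There is a constant $K$ such that $\theta\,b(V')\leq K(1+|a(V')|)$ for every $V$ satisfying \eqref{stability} and every saturated $V'\subset V$.
\end{lemma}
\begin{proof}
There is nothing to prove if $\theta=0$. If $\theta<0$, then $T$ is ample and our bundles are slope semistable with respect to $T$. They form a bounded family, so the degrees of their subsheaves with respect to a fixed ample class $T-\epsilon_0f$, $\epsilon_0>0$, are bounded above \cite{HL}. This gives the estimate.

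If $\theta>0$, we bound $b(V')$ from above. Let $0=V_0\subset\dots\subset V_m=V$ be the saturated filtration that restricts to the Harder--Narasimhan filtration on the generic fibre of $\pi$. On that fibre, $G_i=V_i/V_{i-1}$ is a sum of copies of $\OO(b_i)$, with $b_1>\dots>b_m$. It suffices to bound $b_1$. The sheaf $G_i(-(b_i+1)T)$ has zero direct image and torsion $R^1\pi_*$, so its Euler characteristic is at most zero. By Riemann--Roch, with $K_S\equiv-2T+nf$, this says that
\[ \ch_2(G_i)\leq b_i\,a(G_i)-\tfrac n2\,b_i^2\rk G_i\leq b_i\,a(G_i).\]
Summing by parts, and using $a(V_j)\leq0$ and $a(V)=0$, we find
\[ \sum_{j<m}(b_j-b_{j+1})\,|a(V_j)|\leq-\ch_2(V).\]
Let $j\geq1$ be the first index with $a(V_j)=0$. Then $b_1-b_j\leq-\ch_2(V)$. On the other hand, $b_j\leq b(V_j)/\rk V_j$, which equals $b(V)/r$ if $j=m$ and is bounded above by \eqref{stability} otherwise.
\end{proof}

\subsection{Quasi-projectivity}
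We use the moduli spaces of Maruyama and Yokogawa. Let $H$ be an ample rational class on $S$, and let $1>\omega_1>\dots>\omega_l\geq0$ be rational weights. For a bundle $V$ with a flag of subbundles $W_1\subset\dots\subset W_l=V|_T$, the parabolic degree of a saturated subsheaf $V'$ is
\[ c_1(V')\cdot H+(T\cdot H)\sum\omega_jr'_j.\]
The flagged bundles with fixed numerical invariants that are slope stable for this degree have a quasi-projective coarse moduli scheme \cite{MY,Y}.

\begin{theorem}\label{quasi-projective}
Let $X$ be a primary Hopf surface or an Enoki surface, with any Gauduchon metric. For all $r$, $\delta$ and $k$, each fibre of $\chi$ is biholomorphic to a quasi-projective variety, namely a locally closed subvariety of a moduli space of stable parabolic bundles on $S$.
\end{theorem}
\begin{proof}
Fix the exponents. By Theorem \ref{main} in rank one, applied with an annulus containing their product, $\det E$ and $\det V$ determine each other. Hence the fibre is in bijection with the filtered bundles $V$ that have these exponents, a fixed determinant and $c_2=k$, and that satisfy \eqref{stability}.

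We first make $\theta$ and the $u_j$ rational. Condition \eqref{stability} only depends on the signs of the linear forms
\[ \theta\,(rb-r'b(V))+\sum u_j(rr'_j-r'r_j),\qquad b\in\ZZ,\quad0\leq r'_j\leq r_j,\quad r'=\sum r'_j.\]
If $\theta\neq0$, all but finitely many of them keep their sign on a fixed neighbourhood of $(\theta,u)$. If $\theta=0$, we leave $\theta$ unchanged, and there are only finitely many forms in $u$. As the forms have integer coefficients, there are rational points arbitrarily close to $(\theta,u)$ at which all the signs are the same. We replace $(\theta,u)$ by such a point. This preserves the sign of $\theta$, the order of the $u_j$ and the validity of Lemma \ref{bound}. For $n=0$, it also preserves the inequality $u_1-u_l<\theta$, which comes from \eqref{gap}.

For small rational $\epsilon>0$, set
\[ H=T+\epsilon\theta f,\qquad\omega_j=\frac{\epsilon\,(u_j-u_l)}{n+\epsilon\theta}.\]
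The class $H$ is ample, by Nakai's criterion if $\theta>0$ and by Lemma \ref{degree} otherwise. The weights lie in $[0,1)$. Since $T\cdot H=n+\epsilon\theta$, the parabolic slope of $V'$ is
\[ \frac{a(V')+\epsilon\,d(V')}{\rk V'}-\epsilon u_l.\]
For the subsheaves with $a(V')=0$, parabolic stability is exactly \eqref{stability}. If $V$ satisfies \eqref{stability} and $a(V')\leq-1$, then Lemma \ref{bound} gives $a(V')+\epsilon\,d(V')\leq-1/2$ for small $\epsilon$, uniformly in $V$ and $V'$. Since the slope of $V$ is $O(\epsilon)$, such subsheaves do not destabilise. Thus \eqref{stability} is equivalent to parabolic stability.

In the parabolic moduli space, fix the determinant and require the graded pieces on $T$ to be semistable with the prescribed Jordan--H\"older factors. This defines a locally closed reduced subscheme, in bijection with our fibre. Both moduli spaces carry universal families locally in the analytic topology, and are coarse moduli spaces for holomorphic families (on $S$, such a family is locally pulled back from a Quot scheme). By Proposition \ref{families}, the bijection and its inverse are holomorphic.
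\end{proof}

\subsection{Poisson structures}
From now on, $X$ is a diagonal Hopf surface. The bivector $zw\,\partial_z\wedge\partial_w$ has divisor $D+D'$ and induces a Poisson structure on $\mathcal M$ \cite{Bo,Mo2}, given at $E$ by the natural map
\[ H^1(X,\ad E(-D-D'))\longrightarrow H^1(X,\ad E).\]
Its image is the kernel of the restriction map to $H^1(D+D',\ad E)$. This restriction map is onto, since $H^2(X,\ad E\otimes K_X)=0$. Consequently, the bundles with a given restriction to $D+D'$ form a submanifold tangent to that image, and the symplectic leaves are the connected components of these submanifolds (compare \cite{R} for projective surfaces).

\begin{corollary}\label{leaves}
Every symplectic leaf of $\mathcal M_{r,\delta,k}$ whose bundles are semistable on at least one of $D$ and $D'$ is biholomorphic to a smooth quasi-projective variety. These leaves fill a dense open subset of $\mathcal M_{r,\delta,k}$.
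\end{corollary}
\begin{proof}
Exchanging $z$ and $w$ if necessary, we may assume that the leaf lies in a fibre of $\chi$. By Theorem \ref{main}, fixing $E|_D$ and $E|_{D'}$ amounts to fixing the isomorphism classes of the graded pieces of $V|_T$ and of $V|_{D'}$. These conditions are locally closed in the Zariski topology. Density was shown in Remark \ref{density}.
\end{proof}

\subsection{Constructing non-filtrable rank-2 bundles}
Let $r=2$, $\delta=L_d$ and $k\geq1$. The graded bundles of $E|_D$ and $E|_{D'}$ give two Casimirs $\chi$ and $\chi'$, each with values in $\PP^1$. We shall see that the general bundle, although it has no subsheaf of rank one, is simply an extension of line bundles on $S$:
\begin{equation}\label{extension}
0\to\pi^*N^{-1}\otimes\OO_S(T)\to V\to\pi^*N\otimes L_d\to0,\qquad N\in\Pic^k(\C^*/q^{\ZZ}).
\end{equation}

\begin{theorem}\label{rank two}
Over the complement of a set of measure zero in $\PP^1\times\PP^1$, each fibre $\mathcal L$ of $(\chi,\chi')$ is a single non-empty symplectic leaf, of dimension $4k-2$, and consists of non-filtrable bundles. The bundles coming from extensions \eqref{extension} form a dense Zariski open subset of $\mathcal L$. This subset is a $\C^*$-bundle over an open subset of a $(\PP^{k-1})^4$-bundle over $\Pic^k(D')$. In particular, $\mathcal L$ is birational to $D'\times\PP^{4k-3}$.
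\end{theorem}
\begin{proof}
Let the values of the Casimirs be $\{\alpha_1,\alpha_2\}$ modulo $p^{\ZZ}$ and $\{\beta_1,\beta_2\}$ modulo $q^{\ZZ}$. Outside a null set, none of the ratios $\alpha_1/\alpha_2$, $\beta_1/\beta_2$, $\alpha_i/\beta_j$ lies in $p^{\ZZ}q^{\ZZ}$, and we can choose representatives with
\[ \alpha_1\alpha_2=d/p,\qquad|p|<|\alpha_1/\alpha_2|<1/|p|.\]
Choose $\mathcal A$ containing $\alpha_1$ and $\alpha_2$. A saturated subsheaf $L_c\subset E$ would satisfy $c\in\alpha_ip^{\ZZ}\cap\beta_jq^{\ZZ}$ for some $i$ and $j$. Every bundle with these restrictions is therefore non-filtrable, hence stable. Since $h^1(X,\ad E)=4k$ and $h^1(D+D',\ad E)=2$, the fibre $\mathcal L$ is smooth of pure dimension $4k-2$. By Theorem \ref{main} and Example \ref{line bundles}, it is the variety of bundles $V$ on $S$ with
\[ \det V=L_d\otimes\OO_S(T),\quad c_2(V)=k,\quad V|_T\cong L_{\alpha_1}\oplus L_{\alpha_2},\quad V|_{D'}\cong L_{\beta_1}\oplus L_{\beta_2}.\]
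Indeed, such a $V|_T$ has exactly one radial filtration with exponents $\alpha_1,\alpha_2$.

On the generic fibre of $\pi$, the bundle $V$ splits as $\OO(b)\oplus\OO(1-b)$ with $b\geq1$. Following Brosius \cite{Bs}, we write it canonically as an extension
\[ 0\to M\to V\to M'\otimes I_Y\to0,\qquad M\equiv bT-af,\]
where $Y$ is a subscheme of finite length $\ell$. Proposition \ref{subsheaves} gives $a\geq1$, and computing $c_2$ gives $k=a(2b-1)+\ell$. So only finitely many triples $(a,b,\ell)$ occur. The bundle $\pi_*(M\otimes M'^{-1})$ is a sum of $2b$ line bundles of degree $-2a$, and it follows that $\dim\Ext^1(M'\otimes I_Y,M)=4ab+\ell$. The extensions of type $(a,b,\ell)$, with no condition on their restrictions, are thus parametrised by a variety of dimension
\[ 1+2\ell+(4ab+\ell-1)=4k-4a(b-1)-\ell.\]
This is less than $4k$ unless $(a,b,\ell)=(k,1,0)$, which is the case \eqref{extension}. On the open part of each variety where the restrictions to $T$ and $D'$ are semistable bundles, they define a morphism to $\PP^1\times\PP^1$. Its general fibre is empty or of codimension two. After enlarging the null set, the other types therefore contribute subsets of $\mathcal L$ of dimension less than $4k-2$.

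It remains to describe the extensions \eqref{extension} in $\mathcal L$. A section of $\OO(1)$ on $\PP^1$ is freely determined by its values at $0$ and $\infty$, so restriction gives an isomorphism
\[ \Ext^1_S(M',M)\cong\Ext^1_T(M'|_T,M|_T)\oplus\Ext^1_{D'}(M'|_{D'},M|_{D'}).\]
Extensions on an elliptic curve with given middle term are familiar from \cite{FO}. Up to scalars, those on $T$ with middle term $L_{\alpha_1}\oplus L_{\alpha_2}$ correspond to embeddings of $M|_T$ as a subbundle of this sum, modulo its automorphism group $(\C^*)^2$. They therefore correspond to pairs of disjoint divisors in the two linear systems $|M^{-1}|_T\otimes L_{\alpha_i}|\cong\PP^{k-1}$. The same holds on $D'$. The bundle $V$ determines, and is determined by, $N$ and the pair of extension classes up to a common scalar. These data form an algebraic $\C^*$-bundle over the variety of all $N$ with two such pairs of divisors. Its total space is smooth, irreducible and of dimension $1+4(k-1)+1=4k-2$. Its morphism to $\mathcal L$ is injective, hence an open immersion, and has dense image by the previous paragraph. Thus $\mathcal L$ is non-empty and irreducible. All the fibrations involved are Zariski locally trivial, which gives the birational type.
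\end{proof}

The roles of the two curves can be exchanged, and $D\times\PP^m$ is birational to $D'\times\PP^m$ only if $D\cong D'$. The phenomenon found for surfaces in \cite{AD} therefore also occurs for these moduli spaces.

\begin{corollary}
If $D\not\cong D'$, then the general symplectic leaf of $\mathcal M_{2,\delta,k}$ underlies two quasi-projective varieties that are not birational to each other.
\hfill\qedsymbol
\end{corollary}

\end{document}
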